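\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\bk}{\mathbf k}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title[Energy sublevel sets for the NLS on star graphs]
{On the topology of the energy sublevel sets\\ for the focusing NLS on star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type of every sublevel set of the NLS energy at
fixed mass on a star graph with a Kirchhoff vertex, for any number $N\ge3$ of
edges and any subcritical power. The topology changes exactly at the energies
of $1,2,3,\dots$ and of $N/2,\,N/2+1,\dots$ equal solitons, and above the
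two-soliton energy each sublevel set is homotopy equivalent to an explicit
wedge of spheres. We deduce the global min-max character of the stationary
states, and the exact energy up to which the edges are separated in phase space.
\end{abstract}

\maketitle

\section{Introduction}

In a hamiltonian system with a conserved mass, the sublevel sets of the
constrained energy tell which states can be joined without exceeding a given
energy. The lowest level at which they are nonempty is the ground state energy,
and the levels at which their topology changes are the natural thresholds of
the problem. In a compact setting such changes occur only at the energies of
stationary states. On an unbounded domain they can also be produced by mass
escaping to infinity, the critical points at infinity of Bahri \cite{Ba}, so a
list of the stationary states gives only part of the picture.

Here we obtain the whole picture for the focusing nonlinear Schr\"odinger (NLS)
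equation on a star graph, the basic model of a junction of waveguides or of
elongated Bose condensates (see the review \cite{KNP}). Our starting point is
the theorem of Adami, Cacciapuoti, Finco and Noja \cite{ACFN1}: for three edges
and cubic nonlinearity, the energy at mass $M$ has infimum $-M^3/96$, as on the
line, and does not attain it. They also showed that the stationary state made
of three half solitons is a saddle point. Adami, Serra and Tilli \cite{AST}
extended the theorem to all subcritical powers and to a large class of graphs,
which includes all stars with at least three edges. On these stars, Kairzhan
and Pelinovsky \cite{KP} proved that the half-soliton state is a degenerate
saddle and is unstable, for subcritical nonlinearities which are at least
quadratic. For an odd number of edges, Chen, Dovetta, Pistoia and Serra
\cite{CDPS} computed the local degree of the corresponding reduced energy.
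Recently Caliaro and Noja \cite{CN} proved, on the graphs of \cite{AST}, that a
solution starting close enough to a distant soliton remains on its half-line.
All these results concern the bottom of the energy or a neighbourhood of
special states. To our knowledge, the topology of the higher sublevel sets has
not been computed before, even in the case of \cite{ACFN1}.

We find the homotopy type of all the sublevel sets in the complex phase space,
for every $N\ge3$ and every subcritical power. It does not depend on the power.
It changes at infinitely many levels, which we list, although only one of them
carries stationary states. The theorem of \cite{ACFN1} identifies the first of
these levels. For $N=3$ the second one is the energy of the saddle, which turns
out to be the mountain pass level between the edges. For $N\ge5$ this is no
longer true: it costs less energy to change edge by splitting into two solitons.

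The proof uses two known ideas. The first is the duality between
Gagliardo--Nirenberg inequalities and eigenvalue problems with a potential of
given norm, which goes back to Keller \cite{Ke}. It turns a sublevel set into
the union of the negative cones of a convex family of quadratic forms. The
second, due to Agrachev (see \cite{AL}), is to study such a union through the
sets of forms of index at least $j$. Our main task is to find the homotopy type
of those sets. We reduce them to finite dimension by means of the Pr\"ufer
angles on the edges, and then use a flow on the space of angles.

\section{Preliminaries}

We collect the notation and the known facts that are used below.

\medskip\noindent
1. The star graph $\G$ consists of $N\ge3$ copies of $\R^+$ joined at the
origin, called the vertex. A state is a vector $\Psi=(\Psi_1,\dots,\Psi_N)$ of
complex functions. It belongs to $H^1(\G)$ if $\Psi_i\in H^1(\R^+)$ for all $i$
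and the $\Psi_i(0)$ have a common value $\Psi(0)$. We write $\|\cdot\|_p$ for
the norm of $L^p(\G)$ and $\|\cdot\|$ for that of $L^2(\G)$, and we set
$\|\Psi\|_{H^1}^2=\|\Psi'\|^2+\|\Psi\|^2$.

\medskip\noindent
2. Fix $2<p<6$ and $M>0$. The equation
\begin{equation}\label{nls}
i\partial_t\Psi=-\Psi''-|\Psi|^{p-2}\Psi,
\end{equation}
with the Kirchhoff condition $\sum_i\Psi_i'(0)=0$, is globally well posed in
$H^1(\G)$ \cite[Section 2]{ACFN2}. It conserves the mass $\|\Psi\|^2$ and the energy
\[
E(\Psi)=\frac12\|\Psi'\|^2-\frac1p\|\Psi\|_p^p .
\]

\medskip\noindent
3. Let $\phi$ be the positive even decaying solution of $-\phi''+\phi=\phi^{p-1}$
on $\R$, so that $\phi'^2=\phi^2-\frac2p\phi^p$. Set
\[
q=\frac p{p-2},\qquad \kappa=\int_\R\phi^p=\|\phi\|_{H^1(\R)}^2,\qquad
J(\Psi)=\frac{\|\Psi\|_p^p}{\|\Psi'\|^{p/2-1}\,\|\Psi\|^{p/2+1}} .
\]
On the line, $J$ attains its maximum $J_1$ at $\phi$, and the energy at mass $M$
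attains its minimum $e(1)<0$ at a rescaling of $\phi$, the soliton. For $\nu>0$ put
\[
e(\nu)=e(1)\,\nu^{-2(p-2)/(6-p)} .
\]
This is the total energy of $\nu$ solitons of mass $M/\nu$. It increases from
$-\infty$ to $0$, and for $p=4$ it equals $-M^3/(96\nu^2)$.

The stationary states on $\G$ are known \cite[Theorem 5]{ACFN2}. Up to a phase,
they consist of $N$ half solitons or, if $N$ is even, of $N/2$ equal and equally
shifted solitons placed on pairs of edges. Hence all stationary states of mass
$M$ have energy $e(N/2)$.

\medskip\noindent
4. Open subsets of convex subsets of normed spaces have the homotopy type of CW
complexes, and the same holds for all the spaces below. So we say
\emph{equivalence}, and write $\simeq$, for both weak and ordinary homotopy
equivalences. Homology has integer coefficients. Besides the theorems of van
Kampen and Whitehead and the Gysin sequence, we use the following facts. For
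the first two see \cite[Sections 4.2, 4.G, 4.K]{Ha}.

\begin{itemize}
\item[(T1)] If two spaces have finite open covers with the same index set, a map
which restricts to an equivalence on each member and on each intersection of
members is an equivalence. A union of two open sets is their homotopy pushout
over the intersection. If the members of a finite open cover and their
intersections are empty or contractible, the space is equivalent to the nerve
of the cover.
\item[(T2)] If $Y$ is simply connected and $\widetilde H_k(Y)=0$ for $k<m$, where
$m\ge2$, then the Hurewicz map is onto in degrees $m$ and $m+1$. A simply
connected space with free homology and surjective Hurewicz maps is equivalent
to a wedge of spheres.
\item[(T3)] If every orbit of a semiflow on $Y$ enters an open forward invariant
set $U$, then $U\subset Y$ is an equivalence. Indeed, each compact set enters $U$
in finite time.
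\end{itemize}

\section{Results}

We use $\nu$ to parametrize the negative energies.

\begin{definition}
For $\nu>0$ let
\[
X_\nu=\{\Psi\in H^1(\G):\ \|\Psi\|^2=M,\ E(\Psi)<e(\nu)\},\qquad
X_\nu^+=\{\Psi\in X_\nu:\ \Psi\ge0\}.
\]
Let $n$ and $\sigma$ be the numbers of terms strictly smaller than $\nu$ in the
sequences
\begin{equation}\label{levels}
1,\,2,\,3,\dots\qquad\text{and}\qquad \tfrac N2,\ \tfrac N2+1,\ \tfrac N2+2,\dots
\end{equation}
respectively, so that $\sigma\le n$. For $0\le s\le n$ define $b_s$ and $r_s$ by
\[
b_s=\binom{N-1+s}{s}\binom{N-1}{n-s},\qquad r_0=0,\qquad
r_s=b_{s-1}-r_{s-1}\quad(s\ge1).
\]
We write $rY$ for the wedge of $r$ copies of $Y$.
\end{definition}

\begin{theorem}\label{main}
Let $N\ge3$, $2<p<6$ and $M>0$.
\begin{itemize}
\item[(i)] For $\nu\le1$ the set $X_\nu$ is empty. For $1<\nu\le2$ it is
equivalent to $N$ disjoint circles if $\nu\le N/2$, and to one circle otherwise.
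For $\nu>2$,
\begin{equation}\label{wedge}
X_\nu\simeq S^{2n-1}\vee\bigvee_{0<s<\sigma}r_s\bigl(S^{n+s}\vee S^{n+s+1}\bigr)
\vee\bigvee_{\sigma<s\le n}r_s\bigl(S^{n+s-2}\vee S^{n+s-1}\bigr).
\end{equation}
For $c\ge0$ the set $\{\|\Psi\|^2=M,\ E(\Psi)<c\}$ is contractible.
\item[(ii)] Let $\nu<\nu'$. If $[\nu,\nu')$ contains no term of \eqref{levels},
the inclusion $X_\nu\subset X_{\nu'}$ is an equivalence. Otherwise $X_\nu$ and
$X_{\nu'}$ have different homology.
\item[(iii)] For $1<\nu\le N/2$ the set $X_\nu^+$ is equivalent to the
$(n-1)$-skeleton of the simplex with $N$ vertices. For $\nu>N/2$ it is contractible.
\end{itemize}
\end{theorem}

For example, in the case $N=3$, $p=4$ of \cite{ACFN1} the first critical levels
$c$ are the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
-M^3/c & 96&216&384&600&864\\ \hline
\text{type just above }c & S^1\sqcup S^1\sqcup S^1 & S^1 & 5S^2\vee6S^3
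& 2S^3\vee S^4 & 9S^4\vee10S^5
\end{array}
\]

The proof needs five lemmas. The first one replaces the energy by a family of
quadratic forms. Let $B$ be the convex set of potentials $V\ge0$ in the Banach
space $L^1(\G)\cap L^q(\G)$ such that $\int_\G V^q<\kappa\nu$. Put
\[
Q_V(\Psi)=\|\Psi\|_{H^1}^2-\int_\G V|\Psi|^2,\qquad
Z=\{(V,\Psi)\in B\times H^1(\G):\ Q_V(\Psi)<0\},
\]
and let $Z^+$ be the part of $Z$ where $\Psi\ge0$.

\begin{lemma}\label{dual}
There are equivalences $X_\nu\simeq Z$ and $X_\nu^+\simeq Z^+$, compatible with
the inclusions obtained by increasing $\nu$. The sublevel sets at levels
$c\ge0$ are contractible.
\end{lemma}

\begin{proof}
Let $\mathcal N=\{\|\Psi\|=\|\Psi'\|=1\}$ and
$\Psi_\lambda=\sqrt\lambda\,\Psi(\lambda\,\cdot)$. The map
$(a,\lambda,\Psi)\mapsto a\Psi_\lambda$ is a homeomorphism of
$(0,\infty)^2\times\mathcal N$ onto $H^1(\G)\setminus\{0\}$. For
$\Psi\in\mathcal N$ and $J=J(\Psi)$,
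\[
E(\sqrt M\Psi_\lambda)=\frac M2\lambda^2-\frac{M^{p/2}}pJ\lambda^{p/2-1},\qquad
\frac{\|\Psi_\lambda\|^2_{H^1}}{\|\Psi_\lambda\|_p^2}
=J^{-2/p}(1+\lambda^2)\lambda^{2/p-1}.
\]
Each of these functions of $\lambda$ first decreases and then increases. Their
minima are
\begin{equation}\label{minima}
e(1)(J/J_1)^{4/(6-p)}\qquad\text{and}\qquad \kappa^{1/q}(J_1/J)^{2/p},
\end{equation}
where the constants are identified by making the same computation for $\phi$ on
the line. By sliding $\lambda$ to the minimum point we see that both $X_\nu$ and
\[
\mathcal U_\nu=\{\Psi:\ \|\Psi\|_{H^1}^2<(\kappa\nu)^{1/q}\|\Psi\|_p^2\}
\]
project by an equivalence onto $\{\Psi\in\mathcal N: J(\Psi)>J_1\nu^{1-p/2}\}$.
In the same way, a sublevel set at level $c\ge0$ is equivalent to
$\mathcal N\simeq H^1(\G)\setminus\{0\}$, which is contractible.

Since $q$ and $p/2$ are conjugate exponents,
$\sup_{V\in B}\int V|\Psi|^2=(\kappa\nu)^{1/q}\|\Psi\|_p^2$. So $Z$ projects onto
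$\mathcal U_\nu$. The fibres are convex and the condition $Q_V(\Psi)<0$ is open.
A partition of unity therefore gives a section, onto which $Z$ retracts along
segments. All these steps preserve the condition $\Psi\ge0$.
\end{proof}

The index of $Q_V$ is the largest complex dimension of a subspace on which $Q_V$
is negative definite. We now study the open sets
\[
\Omega_j=\{V\in B:\ \operatorname{ind}Q_V\ge j\},\qquad j\ge1 .
\]
For $0\le V\in L^1(\R^+)$, let $f$ be the Jost solution of $-f''+f=Vf$, that is,
$e^x(f,f')\to(1,-1)$ as $x\to\infty$. Its Pr\"ufer angle is the continuous
function $\theta$ such that $(f,-f')$ is a positive multiple of
$(\sin\theta,\cos\theta)$ and $\theta(\infty)=\pi/4$. With $w=\cot\theta=-f'/f$,
\begin{equation}\label{prufer}
-\theta'=\cos2\theta+V\sin^2\theta=(V-1+w^2)\sin^2\theta .
\end{equation}
The Volterra equation for $e^xf$ shows that $\theta(x)$ is continuous in
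$(V,x)\in L^1\times[0,\infty]$. Moreover $\theta\ge\pi/4$, because $\theta'<0$
whenever $|\theta|<\pi/4$ and $\theta(\infty)=\pi/4$. For a potential on $\G$ we
denote by $\Theta(V)\in[\pi/4,\infty)^N$ the vector of the angles $\theta_i(0)$
of the edges.

For $\Theta\in(0,\infty)^N$ put $k_i(\Theta)=\lceil\Theta_i/\pi\rceil-1$ and
\[
\iota(\Theta)=\sum_ik_i(\Theta)+
\begin{cases}1&\text{if }\sum_i\cot\Theta_i<0,\\ 0&\text{otherwise,}\end{cases}
\]
where $\cot=-\infty$ at the multiples of $\pi$. The function $\iota$ is lower
semicontinuous, and nondecreasing in each variable.

\begin{lemma}\label{index}
$\operatorname{ind}Q_V=\iota(\Theta(V))$.
\end{lemma}

\begin{proof}
The solution $f_i$ has $k_i$ zeros in $(0,\infty)$. By Sturm's oscillation
theorem, the index of $Q_V$ on the hyperplane $H_0=\{\Psi(0)=0\}$ is $\sum k_i$.

If no $f_i(0)$ vanishes, set $\Phi_i=f_i/f_i(0)$. Integration by parts gives
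$Q_V(\Phi,\Psi)=\Psi(0)\sum\cot\Theta_i$ for every $\Psi$. So $\Phi$ is
$Q_V$-orthogonal to $H_0$, and the formula follows.

If $f_i(0)=0$, let $\Phi$ equal $f_i$ on the $i$-th edge and zero elsewhere. Then
$Q_V(\Phi,\Psi)=-f_i'(0)\Psi(0)$, with $f_i'(0)\neq0$. Take a maximal negative
subspace $W$ of $H_0$, and a state $\Psi$ which is $Q_V$-orthogonal to $W$ and
has $\Psi(0)=1$. The plane spanned by $\Phi$ and $\Psi$ is $Q_V$-orthogonal to
$W$ and contains a negative vector. Thus the index exceeds $\sum k_i$, and it
does so by one because $H_0$ has codimension one.
\end{proof}

Next we find the cost of producing a given angle. Define
\[
\eta(w)=(1-w^2)_+,\qquad \gamma(w)=q\Bigl(\frac p2\,\eta(w)\Bigr)^{q-1},\qquad
C(\theta)=\frac1\kappa\int_0^\theta\frac{\gamma(\cot t)}{\sin^2t}\,dt .
\]
Young's inequality $V^q\ge qy^{q-1}V-(q-1)y^q$, with $y=\frac p2\eta(w)$, gives
\begin{equation}\label{young}
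V^q\ge\gamma(w)\,(V-1+w^2)\qquad(V\ge0,\ w\in\R),
\end{equation}
with equality if $V=\frac p2\eta(w)$. Equality holds along $V=\phi^{p-2}$,
$w=-\phi'/\phi$, and there $w'=V-1+w^2$. Integrating over the line we get
$\int_{-1}^1\gamma=\kappa$. Hence $C$ is nondecreasing, $C(\theta+\pi)=C(\theta)+1$,
and $C=k$ on $[k\pi-\pi/4,\,k\pi+\pi/4]$. Set
\[
D=\Bigl\{\Theta\in[\pi/4,\infty)^N:\ \sum_iC(\Theta_i)<\nu\Bigr\},\qquad
\omega_j=\{\Theta\in D:\ \iota(\Theta)\ge j\}.
\]

\begin{lemma}\label{reduce}
The map $V\mapsto\Theta(V)$ is an equivalence $\Omega_j\to\omega_j$.
\end{lemma}

\begin{proof}
We work on one edge. By \eqref{prufer} and \eqref{young},
$V^q\ge-\kappa\,(C\circ\theta)'$, so
\begin{equation}\label{cost}
\int_t^\infty V^q\ge\kappa\,C(\theta(t))\qquad(t\ge0).
\end{equation}
With Lemma \ref{index}, this shows that $\Omega_j$ is mapped into $\omega_j$.

We construct potentials for which \eqref{cost} is almost an equality. For
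$0<\delta<1$ let
\[
v_\delta(\theta)=\tfrac p2\eta(\cot\theta)+\delta,\qquad
g_\delta(\theta)=\cos2\theta+v_\delta(\theta)\sin^2\theta .
\]
Where $\cos2\theta\ge0$ we have $v_\delta=\delta$ and $g_\delta\ge\delta/2$.
Elsewhere $g_\delta=((\frac p2-1)\eta+\delta)\sin^2\theta$. So $g_\delta$ is
positive, periodic and Lipschitz, and the solution of
$\dot\vartheta=g_\delta(\vartheta)$, $\vartheta(0)=\pi/4$, is a homeomorphism of
$[0,\infty)$ onto $[\pi/4,\infty)$. For $a=\vartheta(\tau)$ define
\[
W_\delta[a](x)=v_\delta(\vartheta(\tau-x))\ \text{ for }x<\tau,\qquad
W_\delta[a](x)=0\ \text{ for }x\ge\tau .
\]
This potential depends continuously on $a$ in $L^1\cap L^q$, it vanishes for
$a=\pi/4$, and by \eqref{prufer} its angle at $0$ is $a$. Furthermore
\begin{equation}\label{almost}
\int_0^\infty W_\delta[a]^q=\int_{\pi/4}^a\frac{v_\delta^q}{g_\delta}\,d\theta
\ \longrightarrow\ \kappa\,C(a)\qquad(\delta\to0),
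\end{equation}
locally uniformly in $a$. Indeed, the integrand is at most $2\delta^{q-1}$ where
$\cos2\theta\ge0$, and elsewhere it converges boundedly to
$\gamma(\cot\theta)/\sin^2\theta$.

Given $V$ and $t\in[0,\infty]$, let $V^t$ equal $V$ on $[0,t)$ and
$W_\delta[\theta(t)](\cdot-t)$ on $[t,\infty)$. This is a homotopy from
$V^\infty=V$ to $V^0=W_\delta[\theta(0)]$, and it does not change the angle at $0$.
By \eqref{cost} and \eqref{almost}, $\int(V^t)^q\le\int V^q+o(1)$ as $\delta\to0$,
uniformly in $t$ and for $V$ in a compact set.

Now apply both constructions on all edges. Take a map $h$ from a closed disc to
$\omega_j$, and a lift to $\Omega_j$ of its boundary values. For small $\delta$,
the map $W_\delta[h]$ is a lift of $h$ to $\Omega_j$, and on the boundary it is
homotopic to the given lift through lifts. This proves the lemma.
\end{proof}

For $\bk\in\mathbb N_0^N$ with $|\bk|=\sum k_i=s$, consider the open subsets of $D$
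\begin{gather*}
O_\bk=\{\Theta\in D:\ \Theta_i>k_i\pi\text{ for all }i\},\qquad
\Gamma_s=\bigcup_{|\mathbf l|=s}O_{\mathbf l},\\
L_\bk=O_\bk\cap\Gamma_{s+1},\qquad A_\bk=O_\bk\cap\omega_{s+1},
\end{gather*}
so that $L_\bk\subset A_\bk\subset O_\bk$. The set $O_\bk$ is empty if $s>n$.
Otherwise it is star-shaped about the point $(k_i\pi+\pi/4)_i$. Also
$O_\bk\cap O_{\mathbf l}=O_{\max(\bk,\mathbf l)}$. The next lemma is where the
number $N/2$ appears.

\begin{lemma}\label{local}
Let $|\bk|=s\le n$ and $\alpha=\nu-s$. If $\alpha>N/2$, then $A_\bk$ is
contractible. If $\alpha\le N/2$, then $L_\bk\subset A_\bk$ is an equivalence.
\end{lemma}

\begin{proof}
Subtract $\pi\bk$ from $\Theta$, and then raise to $\pi/4$ the coordinates which
are smaller than $\pi/4$. The second operation preserves $C$ and does not
decrease $\iota$. So we may assume that $\bk=0$ and $\nu=\alpha$, and we write
$A$, $L$ for $A_0$, $L_0$.

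In the variables $w_i=\cot\Theta_i$, the part of $A$ where all $\Theta_i<\pi$ is
\[
A'=\Bigl\{w\in(-\infty,1]^N:\ \sum_iw_i<0,\ F(w)<\alpha\Bigr\},\qquad
F(w)=\sum_i\chi(w_i),
\]
where $\chi(w)=\kappa^{-1}\int_w^1\gamma$. The function $\chi$ is nonincreasing,
$\chi(w)+\chi(-w)=1$, $\chi(1)=0$, and $\chi=1$ on $(-\infty,-1]$.

Let $\Theta^*\in(0,\pi)$ satisfy $\cot\Theta^*=-N$. A point of $D$ with a
coordinate at least $\Theta^*$ has $\iota\ge1$. So lowering each $\Theta_i$ to
$\min(\Theta_i,\Theta^*)$ defines an equivalence $A\to A'$. It sends the open
set $\{\Theta_i>\pi\}$ into $L'_i=\{w\in A':w_i<-1\}$. For a nonempty set $I$ of
indices, $\bigcap_{i\in I}L_i'$ is empty if $|I|\ge\alpha$. Otherwise it is
star-shaped about the point with coordinates $-N$ on $I$ and $1$ off $I$. The
intersections of the sets $\{\Theta_i>\pi\}$, which cover $L$, are empty or
contractible in the same cases. By (T1), the map $L\to L'=\bigcup_iL'_i$ is an
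equivalence.

Consider the Lipschitz system
\[
\dot w_i=\eta(w_i)-\frac1N\sum_l\eta(w_l),\qquad i=1,\dots,N .
\]
It conserves $\sum w_i$, and in forward time it preserves each of the conditions
$w_i\le1$ and $w_i<-1$. Hence forward orbits in $(-\infty,1]^N$ are bounded.
Since $\gamma$ is an increasing function of $\eta$,
\[
\dot F=-\frac1{\kappa N}\sum_{i<l}\bigl(\gamma(w_i)-\gamma(w_l)\bigr)
\bigl(\eta(w_i)-\eta(w_l)\bigr)\le0,
\]
with equality only if all the $\eta(w_i)$ are equal. By LaSalle's principle, each
such orbit accumulates at a point $w^*$ of one of two kinds:
\begin{itemize}
\item[(a)] all the $|w_i^*|$ are equal;
\item[(b)] each $w_i^*$ is either $1$ or at most $-1$, and some $w_i^*<-1$.
\end{itemize}

Suppose that $\alpha\le N/2$. At a point of kind (a) with $\sum w_i^*<0$, more
than half of the coordinates are negative, so $F(w^*)\ge N/2$. Thus an orbit in
$A'$ accumulates at a point of kind (b), and therefore enters $L'$. By (T3),
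$L'\subset A'$ is an equivalence, and so is $L\subset A$.

Suppose that $\alpha>N/2$. The simplex $K=\{w\in(-\infty,1]^N:\sum w_i=0\}$ is
forward invariant. At its points of kind (a) we have $F=N/2$. At its points of
kind (b), $F$ is the number of negative coordinates, which is at most $N/2$. By
(T3), the set $K_\alpha=K\cap\{F<\alpha\}$ is equivalent to $K$, hence contractible.

Let $\mathbf 1=(1,\dots,1)$. Moving $w$ towards $\mathbf 1$ until $\sum w_i=0$
does not increase $F$. So any sphere in $A'$ can be moved into $K_\alpha$, and
then contracted, within the set $\{w\le\mathbf 1,\ \sum w_i\le0,\ F<\alpha\}$.
Translating this contraction by $-\varepsilon\mathbf 1$, with $\varepsilon>0$
small, shows that the sphere contracts in $A'$. Finally $A'$ is not empty, as it
contains $-\varepsilon\mathbf 1$.
\end{proof}

\begin{lemma}\label{omega}
The set $\Omega_{n+1}$ is empty. For $1\le j\le n$ we have
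$\Omega_j\simeq\rho_jS^{d_j}$, where
\[
(d_j,\rho_j)=\begin{cases}(n-j+1,\ r_{j-1})&\text{if }j\le\sigma,\\
(n-j,\ r_j)&\text{if }j>\sigma.\end{cases}
\]
If $\sigma=0$, then $\Omega_1$ is equivalent to the $(n-1)$-skeleton of the simplex
with $N$ vertices. Increasing $\nu$ without changing $(n,\sigma)$ induces
equivalences on all the $\Omega_j$.
\end{lemma}

\begin{proof}
Let $1\le j\le n+1$. The sets $\Gamma_j\subset\omega_j\subset\Gamma_{j-1}$ are
covered by $\Gamma_j$ together with, respectively, the $L_\bk$, the $A_\bk$ and the
$O_\bk$ with $|\bk|=j-1$. Intersections of two or more members are the same in
the three covers. Moreover $\nu-(j-1)>N/2$ if and only if $j\le\sigma$. So (T1)
and Lemmas \ref{reduce} and \ref{local} give
\begin{equation}\label{og}
\Omega_j\simeq\Gamma_{j-1}\quad(j\le\sigma),\qquad
\Omega_j\simeq\Gamma_j\quad(j>\sigma).
\end{equation}
In particular $\Omega_{n+1}$ is empty, because $\Gamma_{n+1}$ is.

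Let $|\bk|=s<n$, and let $\mathbf e_i$ be the unit vectors. The nerve of the cover
of $L_\bk$ by the sets $O_{\bk+\mathbf e_i}$ consists of the sets of at most $n-s$
indices. It is the $(n-s-1)$-skeleton of the simplex with $N$ vertices, a wedge
of $\binom{N-1}{n-s}$ spheres of dimension $n-s-1$. Since $\Gamma_1=L_0$, this
proves the claim on $\Omega_1$.

The set $\Gamma_n$ has $b_n$ components, all contractible. We pass from
$\Gamma_{s+1}$ to $\Gamma_s$ by adding, one at a time, the $\binom{N-1+s}s$
contractible sets $O_\bk$ with $|\bk|=s$. Each of them meets the previous union
in $L_\bk$. Up to homotopy, we are attaching $b_s$ cells of dimension $n-s$. Thus
$\Gamma_s$ is equivalent to the $(n-s)$-skeleton of a complex equivalent to
$\Gamma_0=D$, which is contractible. Such a skeleton is a wedge of
$(n-s)$-spheres. By exactness of the cellular chain complex, their number is
$b_{s-1}-b_{s-2}+\dots\pm b_0=r_s$.

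The maps in \eqref{og} commute with increasing $\nu$. As long as $n$ does not
change, the inclusions of the sets $\Gamma_s$ are equivalences by (T1). This
gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dual} it suffices to study $Z$ and $Z^+$. If $n=0$ they are empty,
since $\Omega_1$ is. Assume that $n\ge1$.

\smallskip\noindent\emph{Step 1: spectral decomposition.}
Write $Q_V(\Psi)=(\Psi,(1-T_V)\Psi)_{H^1}$. The operator $T_V$ on $H^1(\G)$ is
compact, selfadjoint and nonnegative, and it is norm continuous in $V$. If
$\mu_1\ge\mu_2\ge\dots$ are its eigenvalues, then $\Omega_j=\{\mu_j>1\}$. Since
$\G$ is connected, for $V\ne0$ the eigenvalue $\mu_1$ is simple and has a
positive normalized eigenfunction $\psi_V$, which is continuous in $V$.

Let $U_j=\{V\in\Omega_j:\mu_j>\mu_{j+1}\}$. On this open set the projection $P_j$
onto the first $j$ eigenfunctions is continuous. Its ranges form a complex
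vector bundle, and we call $\mathbb S_j\to U_j$ the unit sphere bundle. Put
\[
Z_j=\{(V,\Psi)\in Z: V\in\Omega_j\},\qquad
Z_j^0=\{(V,\Psi)\in Z: V\in U_j,\ P_j\Psi\ne0\}.
\]
If $V\in\Omega_j\setminus\Omega_{j+1}$, then $V\in U_j$ and $Q_V\ge0$ on $\ker P_j$.
So we have open covers
\begin{equation}\label{covers}
\Omega_j=U_j\cup\Omega_{j+1},\qquad Z_j=Z_j^0\cup Z_{j+1},
\end{equation}
and $Z_1=Z$, $Z_{n+1}=\emptyset$. Let $(V,\Psi)\in Z_j^0$. Along the path
$P_j\Psi+t(1-P_j)\Psi$ the form $Q_V$ is affine in $t^2$, and it is negative at
$t=0$ and at $t=1$. Hence $Z_j^0$ deformation retracts, fibre by fibre, onto
$\mathbb S_j$.

For $j=1$ we have $U_1=\Omega_1$ and $\mathbb S_1=\Omega_1\times S^1$. If
$(V,\Psi)\in Z^+$, then $(\psi_V,\Psi)_{H^1}=\mu_1^{-1}\int V\psi_V\Psi>0$. So
$P_1\Psi$ is a positive multiple of $\psi_V$, and the retraction stays in $Z^+$.
Thus $Z^+\simeq\Omega_1$. If $n=1$, we also get $Z=Z_1^0\simeq\Omega_1\times S^1$.
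By Lemma \ref{omega}, this proves (iii), and (i) for $\nu\le2$.

\smallskip\noindent\emph{Step 2: relative homology.}
The section $V\mapsto(V,\psi_V)$ maps $\Omega_j$ to $Z_j$ and $U_j$ to
$\mathbb S_j$. Excision in \eqref{covers} and the Gysin sequence of the oriented
$S^{2j-1}$-bundle $\mathbb S_j$ give natural exact sequences
\begin{equation}\label{gysin}
0\to H_{k-2j+1}(\Omega_j,\Omega_{j+1})\to H_k(Z_j,Z_{j+1})\to
H_k(\Omega_j,\Omega_{j+1})\to0,
\end{equation}
which are split by the section.

Let $n\ge2$. For $2\le j\le n$ let $Y_j=Z_j\cup\Cone(\Omega_j)$ be the mapping cone
of the section, and let $Y_{n+1}$ be the apex of the cones. Define also
\[
Y_1=Z_2\cup_{\Omega_2\times S^1}\bigl(\Cone(\Omega_2)\times S^1\bigr),
\]
where $(V,z)$ is glued to $(V,z\psi_V)$. Then $Y_{n+1}\subset\dots\subset Y_1$. By
\eqref{gysin} for $j\ge2$, and by excision for $j=1$,
\[
H_k(Y_j,Y_{j+1})=H_{k-2j+1}(\Omega_j,\Omega_{j+1})\quad(2\le j\le n),\qquad
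H_k(Y_1,Y_2)=\widetilde H_{k-2}(\Omega_2).
\]
Since $d_j>d_{j+1}$, the maps $\widetilde H_*(\Omega_{j+1})\to\widetilde H_*(\Omega_j)$
vanish. Therefore $H_*(Y_j,Y_{j+1})$ is free, with the following generators:
\begin{itemize}
\item $\rho_j$ in degree $2j-1+d_j$, if $j\ge2$;
\item $\rho_{j+1}$ in degree $2j+d_{j+1}$, if $j<n$;
\item one more in degree $2n-1$, if $j=n$.
\end{itemize}
By Lemma \ref{omega}, each of these degrees is $n+j-1$ or $n+j$.

\smallskip\noindent\emph{Step 3: the wedge decomposition.}
For $j\ge2$ the fibres of $\mathbb S_j$ are simply connected. Apply van Kampen's
theorem for groupoids to \eqref{covers}, by downward induction on $j$. It shows
that $Z_j\to\Omega_j$, and hence the section, is bijective on components and on
their fundamental groups. So $Y_j$ is simply connected for $j\ge2$. Up to
homotopy, $Y_1$ is obtained from $Y_2$ by attaching cells of dimension at least
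two, so it is simply connected too.

We claim that $Y_j$ has free reduced homology, concentrated in degrees at least
$n+j-1$, and surjective Hurewicz maps. This is trivial for $j=n+1$. Assume it for
$j+1$. The connecting maps $H_k(Y_j,Y_{j+1})\to\widetilde H_{k-1}(Y_{j+1})$ vanish,
because the source is zero for $k>n+j$ and the target is zero for $k\le n+j$. Thus
\[
\widetilde H_*(Y_j)\cong\widetilde H_*(Y_{j+1})\oplus H_*(Y_j,Y_{j+1}).
\]
The classes of degree $n+j-1$ and $n+j$ are spherical by (T2). Those of higher
degree come from $Y_{j+1}$, so they are spherical as well. The claim follows, and
(T2) gives
\[
Y_1\simeq S^{2n-1}\vee\bigvee_{j=2}^n\rho_j\bigl(S^{2j-2+d_j}\vee S^{2j-1+d_j}\bigr).
\]

By Step 1, $Z$ is the homotopy pushout of
$\Omega_1\times S^1\leftarrow\Omega_2\times S^1\to Z_2$. The inclusion
$\Omega_2\subset\Omega_1$ is homotopic to a constant $*$, since $d_2<d_1$. So $Z$ is
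also the homotopy pushout of $\Omega_1\times S^1\leftarrow\{*\}\times S^1\to Y_1$.
The last map is null-homotopic, because $Y_1$ is simply connected. Hence
\[
Z\simeq Y_1\vee\bigl((\Omega_1\times S^1)/(\{*\}\times S^1)\bigr)
\simeq Y_1\vee\rho_1\bigl(S^{d_1}\vee S^{d_1+1}\bigr).
\]
Inserting the values of $d_j$ and $\rho_j$ we obtain \eqref{wedge}.

\smallskip\noindent\emph{Step 4: proof of} (ii).
The interval $[\nu,\nu')$ misses \eqref{levels} exactly when $\nu$ and $\nu'$ have
the same pair $(n,\sigma)$. In that case the inclusions of the $\Omega_j$ are
equivalences. If $n\le2$, then $U_j=\Omega_j$ for $j\le n$, so Step 1 and (T1) show
that the inclusion of the spaces $Z$ is an equivalence. If $n\ge3$, it is an
isomorphism in homology by \eqref{gysin} and the five lemma. Both spaces are then
simply connected by \eqref{wedge}, so it is again an equivalence.

Conversely, for $n\ge1$ the top degree of the homology of $X_\nu$ is $2n-1$ or $2n$,
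so the homology determines $n$. For fixed $n$, the number $\sigma$ can vary only if
$N$ is odd, and then between $s=n-(N-1)/2$ and $s+1$. For $n=1$ the two cases
differ by (i). For $n\ge2$, passing from $\sigma=s$ to $\sigma=s+1$ replaces
$r_{s+1}(S^{n+s-1}\vee S^{n+s})$ by $r_s(S^{n+s}\vee S^{n+s+1})$ in \eqref{wedge}.
This changes the homology, since $r_s+r_{s+1}=b_s>0$.
\end{proof}

We now return to the questions of \cite{ACFN1}. Part (a) below is the known result
of \cite{ACFN1,AST}. Parts (b) and (c) give a global form to the saddle point property.

\begin{cor}\label{cor}
Let $\nu_*=\min(N/2,2)$, and consider the states of mass $M$.
\begin{itemize}
\item[(a)] The infimum of $E$ is $e(1)$, and it is not attained.
\item[(b)] The energy $e(N/2)$ of the stationary states is the highest level at
which the topology of $X_\nu^+$ changes. With $m=\lceil N/2\rceil-1$, the set
$X_{N/2}^+$ is equivalent to a wedge of $\binom{N-1}m$ spheres of dimension $m-1$,
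and all of them contract in $X_\nu^+$ for every $\nu>N/2$.
\item[(c)] For $\nu>\nu_*$ the set $X_\nu$ is connected. For $1<\nu\le\nu_*$ it has
exactly $N$ components, and the $i$-th one consists of the states of $X_\nu$ whose
modulus attains its maximum only in the interior of the $i$-th edge. In
particular, a solution of \eqref{nls} with $E<e(\nu_*)$ has its maximum on the same
edge at all times.
\end{itemize}
\end{cor}

\begin{proof}
The value of the infimum is given by Theorem \ref{main}(i). A minimizer would be
a stationary state, and so would have energy $e(N/2)>e(1)$. Part (b) follows from
Theorem \ref{main}(iii), and the number of components in (c) from Theorem
\ref{main}(i).

To identify the components we count preimages, as in \cite{AST}. Suppose that
$u=|\Psi|$ attains its maximum at the vertex, or on two different edges. A value
$t\in(0,\max u)$ is taken at least $N$ times if $t<u(0)$, and at least four times
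if $t>u(0)$. So almost every such value has at least $2\nu_*$ preimages. By the
coarea formula and the Cauchy--Schwarz inequality on each level set, the
symmetric rearrangement $\widehat u$ of $u$ on the line satisfies
$\|\widehat u'\|\le\|u'\|/\nu_*$. Therefore
\[
J(\Psi)\le J(u)\le\nu_*^{1-p/2}J(\widehat u)\le\nu_*^{1-p/2}J_1,
\]
and \eqref{minima} gives $E(\Psi)\ge e(\nu_*)$. Thus, for $1<\nu\le\nu_*$, the edge
carrying the maximum is a well defined and locally constant function on $X_\nu$.
By symmetry it takes all $N$ values, so it labels the $N$ components. The last
assertion follows from the conservation laws.
\end{proof}

For odd $N$, the number $\binom{N-1}{m}$ in (b) is the absolute value of the local
degree found in \cite{CDPS}. Part (c) gives an explicit energy range for
confinement to one edge, which was obtained near the infimum in \cite{CN},
together with closeness to a soliton. For instance, let $p=4$. A soliton of mass
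$M$ and speed $v$ has energy $-M^3/96+Mv^2/8$. If it starts far enough from the
vertex, its peak never leaves its edge, provided that $v^2<5M^2/108$ for $N=3$, or
$v^2<M^2/16$ for $N\ge4$. Above these values the sublevel set is connected. We do
not claim that faster solitons are transmitted.

The assumption $p<6$ entered the proof of Theorem \ref{main} only in passing from
$X_\nu$ to $\mathcal U_\nu$. Hence, for every $p>2$, the same homotopy types describe
the sublevel sets of the action $E+\frac12\|\cdot\|^2$ on its Nehari manifold, at $\nu$
times the action of $\phi$. Graphs with bounded edges, for which the answer must
depend on the lengths, are not covered by our result.

\begin{thebibliography}{99}

\bibitem{ACFN1} Adami R., Cacciapuoti C., Finco D., Noja D.: On the structure of
critical energy levels for the cubic focusing NLS on star graphs, J. Phys. A
{\bf 45}, 192001 (2012)

\bibitem{ACFN2} Adami R., Cacciapuoti C., Finco D., Noja D.: Variational properties
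and orbital stability of standing waves for NLS equation on a star graph,
J. Differential Equations {\bf 257}, 3738--3777 (2014)

\bibitem{AST} Adami R., Serra E., Tilli P.: NLS ground states on graphs, Calc. Var.
Partial Differential Equations {\bf 54}, 743--761 (2015)

\bibitem{AL} Agrachev A., Lerario A.: Systems of quadratic inequalities, Proc. London
Math. Soc. {\bf 105}, 622--660 (2012)

\bibitem{Ba} Bahri A.: Critical points at infinity in some variational problems,
Pitman Research Notes in Mathematics {\bf 182}, Longman (1989)

\bibitem{CN} Caliaro M., Noja D.: Confinement and orbital stability of solitons of the
NLS equation on metric graphs, arXiv:2603.09775 (2026)

\bibitem{CDPS} Chen H., Dovetta S., Pistoia A., Serra E.: Existence and multiplicity of
peaked bound states for nonlinear Schr\"odinger equations on metric graphs,
arXiv:2310.11315 (2023)

\bibitem{Ha} Hatcher A.: Algebraic topology, Cambridge University Press (2002)

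\bibitem{KNP} Kairzhan A., Noja D., Pelinovsky D.E.: Standing waves on quantum graphs,
J. Phys. A {\bf 55}, 243001 (2022)

\bibitem{KP} Kairzhan A., Pelinovsky D.E.: Nonlinear instability of half-solitons on
star graphs, J. Differential Equations {\bf 264}, 7357--7383 (2018)

\bibitem{Ke} Keller J.B.: Lower bounds and isoperimetric inequalities for eigenvalues
of the Schr\"odinger equation, J. Math. Phys. {\bf 2}, 262--266 (1961)

\end{thebibliography}
\end{document}
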